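# A uniform bound on the change of speed of every wave in the Glimm scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** For general strictly hyperbolic systems of conservation laws, Bianchini and Modena proved that the total change of speed of the waves in the Glimm scheme, *integrated over all waves*, is $O(\mathrm{TV}(u_0)^2)$. We prove that the total change of speed of *each single wave* is $O(\mathrm{TV}(u_0))$. No convexity assumption is made. This implies the quadratic estimate, which the proof does not use. For scalar laws we obtain the optimal constant, for data of any size. The uniform bound passes to exact solutions.

## 1. Known and new results

Consider
$$u_t+f(u)_x=0,\qquad u(0,\cdot)=u_0,$$
with $f$ smooth and strictly hyperbolic near $0\in\mathbb R^n$. Let $\lambda_k,r_k$ be the eigenvalues and unit eigenvectors of $Df$. After a linear change of $(t,x)$, we may assume that the ranges of $\lambda_1<\dots<\lambda_n$ lie in disjoint closed subintervals of $(0,1)$.

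The datum is right continuous, with $u_0(-\infty)=0$, and we put $V=\mathrm{TV}(u_0)$. Constants $C$ depend only on $f$.

Following Liu's wave tracing [12], Bianchini and Modena [7] decompose a Glimm approximation into a set of *waves* $\mathcal W=\bigcup_k\mathcal W_k$, with a natural measure $dw$. We recall their construction in §2. At each time step $i$ of its life, a wave $w$ has a speed $\sigma_i(w)$ and a state $u_i(w)$. Set
$$\operatorname{Var}\sigma(w)=\sum_i|\sigma_i(w)-\sigma_{i-1}(w)|,$$
where the sum runs over the life of $w$, and define $\operatorname{Var}u(w)$ likewise.

### Previous results

The main theorem of [7] states that, for small $V$,
$$\sum_{i,m}\Delta\sigma_k(i,m)=\int_{\mathcal W_k}\operatorname{Var}\sigma(w)\,dw\le CV^2, \tag{1}$$
where $\Delta\sigma_k(i,m)$ is the $L^1$ change of speed of the $k$-waves at the grid node $(i,m)$.

An estimate of this kind was put forward by Ancona and Marson [1], among others, and the scalar case was proved in [6]. It yields a convergence rate for the Glimm scheme [15]. Modena [14] reproved (1) with a functional that does not depend on the past. Most recently, Baitenov and Modena [2, 3] proved it with a functional that is local in time.

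All these estimates are integrated in $w$. For a single wave, (1) gives only that $\operatorname{Var}\sigma(w)$ is finite almost everywhere, with $|\{\operatorname{Var}\sigma>t\}|\le CV^2/t$.

For genuinely nonlinear systems, estimates along single characteristics go back to Glimm and Lax [10]. In that setting a shock never splits. For a general flux, the front carrying a given wave may split and reassemble arbitrarily many times. To my knowledge, no uniform bound for single waves was known for a general flux, even in the scalar case.

### New results

Let $s_k^{i,m}$ be the signed strength of the $k$-th family at the node $(i,m)$, and set
$$V_k=\sum_m|s_k^{0,m}|,\qquad Q_0=\sum_{m<m'}\sum_{j<k}|s_k^{0,m}||s_j^{0,m'}|,\qquad \Theta=Q_0+\|u_0\|_\infty V.$$
Thus $V_k\le CV$ and $\Theta\le CV^2$.

**Theorem 1.** *There is $\delta_0>0$, depending only on $f$, such that the following holds if $V\le\delta_0$. For every mesh size and every sampling sequence, the Glimm scheme is defined for all times, and*
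$$\operatorname{Var}\sigma(w)+\operatorname{Var}u(w)\le CV\qquad\text{for every }w\in\mathcal W. \tag{2}$$
*Moreover $|\mathcal W_k|\le V_k+C\Theta$, and*
$$\sum_{i,m}\Delta\sigma_k(i,m)\le C\min\{\Theta,\ V(V_k+\Theta)\}. \tag{3}$$

The main assertion is (2). It replaces the $L^1(dw)$ bound (1) by a pointwise bound, and gives (1) on integration.

The bound (3) improves (1) when $Q_0\ll V^2$ and $\|u_0\|_\infty\ll V$. It is cubic in $V$ for a family that is absent initially. At least for scalar laws, the bound by $C\Theta$ can also be derived from the cost estimates of [2].

**Theorem 2.** *Let $n=1$ and let $u_0\in BV$ be of any size. Suppose that, on an interval containing the range of $u_0$, we have $0<f'<1$ and $f'$ is $M$-Lipschitz. Then*
$$\operatorname{Var}\sigma(w)\le \tfrac12 M\,\mathrm{TV}(u_0)\qquad\text{for every wave }w.$$
*The constant $\frac12$ is optimal.*

In particular, the order $V$ in (2) cannot be improved.

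**Theorem 3.** *In Theorem 1, let the sampling sequence be equidistributed, and let $u$ be a weak solution that is an $L^1_{\rm loc}$ limit of the approximations as the mesh size tends to $0$. Then there is a measure $\mu$, of mass at most $CV$, on quadruples $(t^-,t^+,x(\cdot),r(\cdot))$ such that*
$$\big\langle(\partial_tu,\partial_xu),\varphi\big\rangle=\int\!\!\int_{t^-}^{t^+}\varphi(t,x(t))\,\big(-\dot x(t)r(t),\,r(t)\big)\,dt\,d\mu$$
*for all $\varphi\in C_c^1((0,\infty)\times\mathbb R)$. Each $x$ is Lipschitz, each $r$ is $\mathbb R^n$-valued with $|r|\le C$, and every quadruple satisfies*
$$\mathrm{TV}(\dot x)+\mathrm{TV}(r)\le CV.$$

By [15], Theorem 3 applies to the vanishing viscosity solution. A Lagrangian representation of exact solutions was proposed in [13]. The new point here is the uniform bound on every curve.

### Method

We show that the speed of a wave is a max–min function of three quantities: its state, and the amounts of wave to its left and to its right in the same Riemann fan. This extends to systems the classical max–min formula for the slope of a convex envelope [4].

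We then attach to each wave a potential $\Phi$, the largest variation of speed it could undergo while its fan is assembled around it. This is a one-wave analogue of the cost function of [2, 3]. The main step is to prove that $\Phi$ is Lipschitz in all three quantities.

The only result we import in the proof of Theorem 1 is the solution of the Riemann problem.

## 2. Fans, the Glimm scheme, and waves

### The Riemann solver

We use the following facts from [5, §§4, 14]; see also [7, §2.1].

For each $k$ there are $C^2$ maps $\tilde r_k,\tilde\lambda_k$, defined near $(0,0,\lambda_k(0))\in\mathbb R^{n+2}$, with
$$\tilde r_k(u,0,\sigma)=r_k(u),\qquad\tilde\lambda_k(u,0,\sigma)=\lambda_k(u).$$
For a *type* $(k,\kappa)$, where $\kappa=\pm1$, write
$$R(u,v,\sigma)=\kappa\,\tilde r_k(u,\kappa v,\sigma),\qquad \Lambda(u,v,\sigma)=\tilde\lambda_k(u,\kappa v,\sigma).$$
Then
$$|R_\sigma|+|\Lambda_\sigma|\le C|v|. \tag{4}$$

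Two small states $u^L,u^R$ are joined by a unique succession of $n$ elementary curves. Their signed strengths $s_1,\dots,s_n$ satisfy
$$C^{-1}|u^R-u^L|\le\sum_k|s_k|\le C|u^R-u^L|. \tag{5}$$
The $k$-th curve has type $(k,\operatorname{sign}s_k)$. It is a Lipschitz map $\gamma=(u,v,\sigma)$ on $[0,|s_k|]$ satisfying
$$u'=R(\gamma),\qquad v=F-\operatorname{conv}F,\qquad\sigma=(\operatorname{conv}F)',\qquad F(\tau)=\int_0^\tau\Lambda(\gamma).$$
For $s_k<0$, this is the usual system with concave envelopes after changing the signs of $\tau$ and $v$. In the self-similar weak solution of the Riemann problem, the increment $u'(\tau)\,d\tau$ travels with speed $\sigma(\tau)$.

We call such a curve of positive length, or a translate of it in $\tau$, a *fan*. Equivalently, a fan satisfies
$$u'=R(\gamma),\qquad v'=\Lambda(\gamma)-\sigma, \tag{6}$$
where $v\ge0$ vanishes at both ends, and $\sigma$ is nondecreasing and constant on each component of $\{v>0\}$.

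On a fan of length $\ell$ we have $|v|+|\sigma-\lambda_k(u)|\le C\ell$. The restriction of a fan to an interval between two zeros of $v$ is again a fan.

### The scheme

Fix $\varepsilon>0$ and $\vartheta_1,\vartheta_2,\ldots\in[0,1]$, and set $u^{0,m}=u_0(m\varepsilon)$. The node $(i,m)$ carries the Riemann problem $(u^{i,m-1},u^{i,m})$. The state $u^{i+1,m}$ is the value of its right-continuous solution at speed $\vartheta_{i+1}$ (Glimm [9]).

Thus each fan at $(i,m)$ is cut at a zero of $v$. The part where $\sigma\le\vartheta_{i+1}$ goes to $(i+1,m)$, and the part where $\sigma>\vartheta_{i+1}$ goes to $(i+1,m+1)$.

Each node with $i\ge1$ therefore receives a left Riemann solution $(u^L,u^M)$, with strengths $s_k'$, and a right one $(u^M,u^R)$, with strengths $s_k''$. It emits the solution of $(u^L,u^R)$, with strengths $s_k$. Put
$$c_k=\tfrac12\big(|s_k'|+|s_k''|-|s_k'+s_k''|\big),\qquad e_k=|s_k-s_k'-s_k''|.$$

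### Waves

The waves of a fan on $[0,\ell]$ are the points of $(0,\ell]$. They are continued through a node as in [7, §4.2]:

1. If $s_k's_k''\ge0$, concatenate the two incoming $k$-fans. Otherwise, delete the shorter one and the adjacent part of length $c_k$ of the longer one. In either case, identify what remains with $(0,|s_k'+s_k''|]$ by translation.
2. If $s_k(s_k'+s_k'')>0$, the waves in $(0,\min\{|s_k|,|s_k'+s_k''|\}]$ *survive*, and keep this coordinate in the outgoing fan.
3. All other incoming waves die. All other points of the outgoing fan are new waves.

Survivors keep their type. The identifications preserve Lebesgue measure, and this defines $dw$. At a node, the dying and the new $k$-waves together have measure $2c_k+e_k$. The new ones have measure at most $e_k$.

We write $\gamma_i(w)=(u_i,v_i,\sigma_i)(w)$ for the value at $w$ of its fan at time step $i$. At a given node, $\gamma^-$ and $\gamma^+$ denote incoming and outgoing values. The quantity $\Delta\sigma_k$ of [7] is the integral of $|\sigma^+-\sigma^-|$ over the surviving $k$-waves.

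## 3. A max–min formula for the speed

Fix a type, and let $\lambda^0=\lambda_k(0)$. Let $(\hat u,\hat v)(\tau;\bar u,h,\xi)$ solve (6) with the speed frozen at $\xi$:
$$\hat u'=R(\hat u,\hat v,\xi),\qquad \hat v'=\Lambda(\hat u,\hat v,\xi)-\xi,\qquad(\hat u,\hat v)(0)=(\bar u,h).$$
Both $\hat v$ and $\hat v_\tau$ are $C^2$ in all their arguments.

At $\tau=0$ we have $\hat v=h$. The implicit function theorem therefore gives a $C^2$ function $\phi(\tau,\xi;\bar u)$ such that, on a fixed box around $(\tau,\bar u,h,\xi)=(0,0,0,\lambda^0)$,
$$\operatorname{sign}\hat v(\tau;\bar u,h,\xi)=\operatorname{sign}\big(h-\phi(\tau,\xi;\bar u)\big). \tag{7}$$
We often omit $\bar u$ from the notation.

We have $\phi(0,\xi)=0$ and $\phi_\tau(0,\xi)=\xi-\lambda_k(\bar u)$. After shrinking the box, $\phi_{\tau\xi}>0$. Hence
$$\xi\mapsto\phi(b,\xi)-\phi(a,\xi)\ \text{ is strictly increasing whenever }a<b. \tag{8}$$

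Next consider the following equations for $(h,\xi)$:
$$\hat v(a;\bar u,h,\xi)=0,\qquad\int_0^1\hat v_\tau\big(a+t(b-a);\bar u,h,\xi\big)\,dt=0.$$
At $a=b=0$, $\bar u=0$, they have the solution $(0,\lambda^0)$. The Jacobian in $(h,\xi)$ there is triangular, with diagonal $(1,-1)$. So, for some $\delta>0$, they have a $C^2$ solution for $|a|,|b|,|\bar u|\le\delta$, which stays in the box above.

Denote the $\xi$-component of this solution by $\rho(a,b;\bar u)$. Then $\rho(0,0;\bar u)=\lambda_k(\bar u)$. The corresponding $\hat v$ vanishes at $a$ and at $b$, so $\phi(a,\rho)=\phi(b,\rho)$. By (8),
$$\operatorname{sign}\big(\phi(b,\xi)-\phi(a,\xi)\big)=\operatorname{sign}\big(\xi-\rho(a,b)\big)\qquad(a<b). \tag{9}$$

For $z=(p,q)\in[0,\delta)^2$, define
$$S(z;\bar u)=\max_{-p\le a\le0}\ \min_{0\le b\le q}\ \rho(a,b;\bar u).$$
Let $K$ be a Lipschitz constant for $\rho$ in each of $a$ and $b$, valid for all types. Then $S$ is nondecreasing in $p$, nonincreasing in $q$, and $K$-Lipschitz in each of them. It is $C$-Lipschitz in $\bar u$.

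Below, pairs are ordered componentwise, and $\wedge$ denotes the componentwise minimum.

**Lemma 4.** *Let $\gamma$ be a fan on $[-p,q]\ni0$, with $\gamma(0)=(\bar u,h_0,\xi_0)$ and with $|\bar u|+p+q$ sufficiently small. Write $\{\sigma=\xi_0\}=[a_*,b_*]$ and $z_*=(-a_*,b_*)$. Then*
$$\xi_0=S(p,q;\bar u),\qquad S(z;\bar u)=S(z\wedge z_*;\bar u)\quad\text{for all }0\le z\le(p,q).$$

*Proof.* **Comparison.** Let $(\hat u,\hat v)$ be the frozen solution with parameters $(\bar u,h_0,\xi_0)$, and put
$$g(\tau)=\int_0^\tau(\sigma-\xi_0).$$
Since $\sigma$ is monotone, $g$ is nonnegative, and on each side of $0$ it is nondecreasing in $|\tau|$. Gronwall's inequality gives $|\hat u-u|+|\hat v-v|\le Cg$. Using (4) and $|v|\le C(p+q)$, we obtain
$$|\hat v-v-g|(\tau)=\Big|\int_0^\tau\big[\Lambda(\hat u,\hat v,\xi_0)-\Lambda(u,v,\sigma)\big]\Big|\le C(p+q)g(\tau)\le g(\tau).$$
Thus $\hat v\ge v\ge0$ on $[-p,q]$, and $\hat v=v$ on $[a_*,b_*]$.

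Both $a_*$ and $b_*$ are zeros of $v$, because $\sigma$ is locally constant where $v>0$. By (7), the function $\phi(\cdot,\xi_0)$ attains its maximum over $[-p,q]$, namely $h_0$, at both points. By (9),
$$\rho(a,\tau_*)\le\xi_0\ \ \text{for }-p\le a<\tau_*,\qquad \xi_0\le\rho(\tau_*,b)\ \ \text{for }\tau_*<b\le q, \tag{10}$$
for each $\tau_*\in\{a_*,b_*\}$.

**The saddle point.** We claim that
$$\rho(a,b_*)\le\xi_0\le\rho(a_*,b)\qquad\text{for all }a\in[-p,0],\ b\in[0,q]. \tag{11}$$
If $a_*<b_*$, this follows from (10) and continuity.

If $a_*=b_*=0$, then $\sigma$ is not constant on any one-sided neighbourhood of $0$ in the fan. So the zeros of $v$ accumulate at $0$, and $v'(0)=0$. This means $\xi_0=\lambda_k(\bar u)=\rho(0,0)$, which together with (10) proves (11).

The inequalities (11) give $S(p,q)=\xi_0$.

**Discarding the rest of the fan.** Let $-p\le a<a_*$ and $b\in[0,q]$, and put $\xi=\rho(a_*,b)$. By (10) and (11), $\xi\ge\xi_0\ge\rho(a,a_*)$. Hence (9) gives
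$$\phi(a,\xi)\le\phi(a_*,\xi)=\phi(b,\xi).$$
Applying (9) again, we get $\rho(a,b)\le\rho(a_*,b)$.

Symmetrically, $\rho(a,b)\ge\rho(a,b_*)$ for $a\in[-p,0]$ and $b_*<b\le q$. So the values $b>b_*$ and $a<a_*$ may be discarded in the definition of $S(z)$. ∎

## 4. A potential for one wave

Define
$$\Phi(z;\bar u)=\sup\Big\{\sum_{j=1}^J|S(z_j;\bar u)-S(z_{j-1};\bar u)|\ :\ J\ge1,\ \ 0=z_0\le z_1\le\dots\le z_J=z\Big\}.$$
Inserting points in a chain does not decrease the sum. It therefore suffices to consider *staircases*: chains in which every step is horizontal (only $p$ changes) or vertical (only $q$ changes).

**Lemma 5.** *Let $z=(p,q)$ and $z'=(p',q')$.*

1. *$0\le\Phi(z)\le K(p+q)$.*
2. *If $z\le z'$, then $|S(z')-S(z)|\le\Phi(z')-\Phi(z)$.*
3. *If $z'\le z$, then $|S(z')-S(z)|\le\Phi(z')-\Phi(z)+2K(p-p'+q-q')$.*
4. *In the setting of Lemma 4, both $S$ and $\Phi$ are constant on $\{z':z_*\le z'\le(p,q)\}$.*
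5. *$|\Phi(z;\bar u)-\Phi(z;\bar u')|\le C(p+q)|\bar u-\bar u'|$.*

*Proof.* Part 1 follows from the Lipschitz bound on $S$. For part 2, append $z'$ to a chain ending at $z$.

For part 4, replace a chain $(z_j)$ ending at $z'$ by $(z_j\wedge z_*)$. By Lemma 4 the values of $S$ do not change. So $S(z')=S(z_*)$ and $\Phi(z')\le\Phi(z_*)$. The reverse inequality follows from part 2.

**Part 3.** Suppose first that $q'=q$. Along a staircase ending at $z$, the increments of $S$ are nonnegative on horizontal steps and nonpositive on vertical steps. If $P$ is the sum of the horizontal increments, then
$$\sum_j|S(z_j)-S(z_{j-1})|=2P-S(z)+S(0).$$
The staircase $(z_j\wedge z')$ ends at $z'$. Its horizontal steps are those of $(z_j)$, with the parts to the right of $p'$ removed. The removed parts have total length $p-p'$, so the new horizontal sum $P'$ satisfies $P\le P'+K(p-p')$. Consequently
$$\Phi(z)\le\Phi(z')-\big(S(z)-S(z')\big)+2K(p-p').$$
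This is the claim, since $S(z)\ge S(z')$.

If $p'=p$, write the sum instead as $2P_{\rm v}+S(z)-S(0)$, where $P_{\rm v}$ is the total decrease on vertical steps, and argue in the same way. The general case follows by combining these two.

**Part 5.** Fix a staircase $z_j=(p_j,q_j)$ ending at $z$. For small $\nu>0$, define the finite sets
$$A_j=\{-l\nu: l\in\mathbb Z,\ 1\le l\le1+p_j/\nu\},\qquad B_j=\{l\nu:l\in\mathbb Z,\ 1\le l\le1+q_j/\nu\},$$
and put
$$S_j(\bar u)=\max_{a\in A_j}\min_{b\in B_j}\rho(a,b;\bar u),\qquad H(\bar u)=\sum_j|S_j(\bar u)-S_{j-1}(\bar u)|.$$
As $\nu\to0$, we have $S_j(\bar u)\to S(z_j;\bar u)$. It therefore suffices to show that $H$ is $C(p+q)$-Lipschitz, with $C$ independent of $\nu$ and of the staircase.

Fix $\bar u$, and let
$$\alpha_j(\xi)=\max_{A_j}\phi(\cdot,\xi),\qquad\beta_j(\xi)=\max_{B_j}\phi(\cdot,\xi).$$
Then $\beta_j-\alpha_j=\min_{a\in A_j}\max_{b\in B_j}[\phi(b,\cdot)-\phi(a,\cdot)]$. So (9) gives
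$$\operatorname{sign}\big(\beta_j(\xi)-\alpha_j(\xi)\big)=\operatorname{sign}(\xi-S_j). \tag{12}$$
In particular, let $a_j$ and $b_j$ be any maximizers of $\phi(\cdot,S_j)$ on $A_j$ and $B_j$ respectively. Then $\phi(a_j,S_j)=\phi(b_j,S_j)$, and hence
$$S_j=\rho(a_j,b_j).$$

We claim that *the maximizers can be chosen with $a_j$ nonincreasing and $b_j$ nondecreasing in $j$*. We choose them inductively. Suppose step $j$ is horizontal. Then $B_j=B_{j-1}$, the new points of $A_j$ lie to the left of $A_{j-1}$, and $S_j\ge S_{j-1}$.

- If $S_j=S_{j-1}$, then (12) gives $\alpha_j(S_j)=\beta_j(S_j)=\alpha_{j-1}(S_j)$. We may keep the previous pair.
- If $S_j>S_{j-1}$, then (12) gives $\alpha_{j-1}(S_j)<\beta_j(S_j)=\alpha_j(S_j)$. So $a_j\notin A_{j-1}$, and $a_j<a_{j-1}$. For $b\in B_j$ with $b<b_{j-1}$, the difference $\phi(b_{j-1},\xi)-\phi(b,\xi)$ is nonnegative at $\xi=S_{j-1}$. By (8) it is positive at $\xi=S_j$. Hence $b_j\ge b_{j-1}$.

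Vertical steps are symmetric, and the claim follows.

Thus, at each $\bar u$, the function $H$ coincides with one of the finitely many functions
$$H_\pi(\bar u)=\sum_j\big|\rho(a_j,b_j;\bar u)-\rho(a_{j-1},b_{j-1};\bar u)\big|,$$
where $\pi=((a_j,b_j))_j$ ranges over the sequences with $(a_j,b_j)\in A_j\times B_j$ that are monotone in the above sense. Since $\rho\in C^2$, each $H_\pi$ has Lipschitz constant at most
$$C\sum_j\big(|a_j-a_{j-1}|+|b_j-b_{j-1}|\big)\le C(p+q).$$

We finish with a standard argument on continuous selections (cf. [11]). The function $H$ is continuous. So, for $\bar u'$ near a given $\bar u$, any $\pi$ with $H_\pi(\bar u')=H(\bar u')$ also satisfies $H_\pi(\bar u)=H(\bar u)$. Hence
$$|H(\bar u')-H(\bar u)|\le C(p+q)|\bar u'-\bar u|$$
for all $\bar u'$ near $\bar u$. This holds at every point of the convex set $\{|\bar u|\le\delta\}$, and therefore holds globally. ∎

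Given $(z^-,u^-)$ and $(z^+,u^+)$, pass from $z^-$ to $z^-\wedge z^+$ by part 3, and then to $z^+$ by part 2. Finally change the state, using part 5 and the Lipschitz continuity of $S$. This gives the key inequality
$$\begin{aligned}|S(z^+;u^+)-S(z^-;u^-)|\le{}&\Phi(z^+;u^+)-\Phi(z^-;u^-)\\&+2K\big[(p^--p^+)_++(q^--q^+)_+\big]+C|u^+-u^-|.\end{aligned} \tag{13}$$
An *increase* of $p$ or $q$ produces no error term in (13).

## 5. Estimates at one node

At a node, put
$$c=\sum_kc_k,\qquad e=\sum_ke_k,\qquad D=\sum_k\Delta\sigma_k,\qquad T=\sum_{j<k}|s_k'||s_j''|.$$
For a surviving $k$-wave $w$, let $\chi(w)$ be the amount of transversal waves that it meets:
$$\chi(w)=\begin{cases}\sum_{j<k}|s_j''|&\text{if $w$ comes from the left problem,}\\[2pt] \sum_{j>k}|s_j'|&\text{if $w$ comes from the right problem.}\end{cases}$$
The integral of $\chi$ over the survivors is at most $2T$.

**Lemma 6.** *Suppose that $\sum_k(|s_k'|+|s_k''|+|s_k|)\le\omega$, with $\omega$ and $|u^L|$ sufficiently small. Put $E=T+\omega(c+D)$. Then $e\le CE$, and every survivor satisfies*
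$$|u^+(w)-u^-(w)|\le C(\chi(w)+c+E),\qquad|v^+(w)-v^-(w)|\le C(c+D+E).$$

*Proof.* For each wave, use the fields $R,\Lambda$ of its own type. Let
$$G=\int_{\rm survivors}\big(|R(\gamma^+)-R(\gamma^-)|+|\Lambda(\gamma^+)-\Lambda(\gamma^-)|\big)\,dw.$$

Order the incoming waves along the path $u^L\to u^M\to u^R$, and the outgoing waves along $u^L\to u^R$. By (6), $u^\pm(w)-u^L$ is the integral of $R(\gamma^\pm)$ over the waves preceding $w$. The survivors whose order relative to $w$ changes have measure at most $\chi(w)$. The dying and new waves have measure $2c+e$. Therefore
$$|u^+(w)-u^-(w)|\le G+C(\chi(w)+c+e). \tag{14}$$

The integral of $\Lambda-\sigma$ over a whole fan is zero. So, for a $k$-wave $w$, the value $v^\pm(w)$ is the integral of $\Lambda(\gamma^\pm)-\sigma^\pm$ over all $k$-waves preceding $w$. The surviving $k$-waves keep their order, so
$$|v^+(w)-v^-(w)|\le G+D+C(c+e). \tag{15}$$

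By (4), the integrand of $G$ is at most
$$C\big(|u^+-u^-|+|v^+-v^-|+\omega|\sigma^+-\sigma^-|\big).$$
Integrating (14) and (15) gives $G\le CT+C\omega(G+D+c+e)$. For small $\omega$, this yields
$$G\le C(E+\omega e). \tag{16}$$

On waves of type $(k,\kappa)$, put $R_0=R-\kappa r_k(u^L)$. Then $|R_0|\le C\omega$ on all the fans at the node. The incoming and the outgoing integrals of $R$ both equal $u^R-u^L$. Hence
$$\sum_k(s_k-s_k'-s_k'')\,r_k(u^L)=\int_{\rm in}R_0(\gamma^-)-\int_{\rm out}R_0(\gamma^+).$$
The right side has norm at most $G+C\omega(c+e)$. Since the $r_k(u^L)$ form a basis, (16) gives $e\le C(E+\omega e)$.

Thus $e+G\le CE$. Inserting this in (14) and (15) finishes the proof. ∎

Suppose that at time step $i$ the wave $w$ has coordinate $\tau$ in a fan of length $\ell$. Set
$$\Phi_i(w)=\Phi(\tau,\ell-\tau;u_i(w)).$$
By Lemma 4, $\sigma_i(w)=S(\tau,\ell-\tau;u_i(w))$.

When the scheme cuts this fan, the piece containing $w$ contains the whole level set $\{\sigma=\sigma_i(w)\}$. By part 4 of Lemma 5, *cutting changes neither $S$ nor $\Phi$*.

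At the next node, let $p^-,q^-$ be the lengths to the left and right of a survivor in its incoming piece, and let $p^+,q^+$ be those in the outgoing fan. The continuation rule of §2 gives
$$(p^--p^+)_++(q^--q^+)_+\le c_k+e_k. \tag{17}$$
Combining (13), (17) and Lemma 6, we obtain for every survivor
$$|\sigma_i(w)-\sigma_{i-1}(w)|\le\Phi_i(w)-\Phi_{i-1}(w)+C\big(\chi(w)+c+E\big). \tag{18}$$
The last three quantities refer to the node occupied by $w$ at step $i$.

## 6. Proof of Theorem 1

Let $L_i=\sum_{k,m}|s_k^{i,m}|$, so that $L_0\le CV$. We prove by induction that $L_i\le2L_0$ for all $i$. The other estimates are obtained along the way.

Assume that the scheme is defined and that $L_i\le2L_0$ for $i<N$. Since $u^{i,m}\to0$ as $m\to-\infty$, all states up to step $N$ are $O(L_0)$. So the Riemann problems at step $N$ are solvable, and (5) gives $L_N\le CL_0$. Put
$$\omega=3\sup_{i\le N,\ m}\ \sum_k|s_k^{i,m}|\le CL_0.$$
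If $\delta_0$ is small, §§3–5 apply at all nodes up to step $N$ with this $\omega$.

Write $\mathbf c,\mathbf e,\mathbf D,\mathbf T,\mathbf E$ for the sums of $c,e,D,T,E$ over the nodes with $1\le i\le N$. Each sum is at most $CNL_0$, and so is finite. By Lemma 6,
$$\mathbf E=\mathbf T+\omega(\mathbf c+\mathbf D),\qquad\mathbf e\le C\mathbf E. \tag{19}$$

**Strengths.** Since $|s_k|\le|s_k'|+|s_k''|-2c_k+e_k$, we have
$$L_N+2\mathbf c\le L_0+\mathbf e. \tag{20}$$
The waves born up to step $N$ have measure at most $L_0+\mathbf e$. Those of family $k$ have measure at most $V_k+\mathbf e$.

**Transversal crossings.** We use Glimm's argument [9]. Call a $k$-wave and a $j$-wave, with $j<k$, *approaching* if the $k$-wave is at a node strictly to the left of the $j$-wave.

The speeds of different families are separated, and the same $\vartheta_i$ is used at all nodes. So whenever the $j$-wave moves to the right, the $k$-wave does too. A pair that is not approaching therefore never becomes approaching.

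The pairs counted in $T$ cease to be approaching at that node. New approaching pairs arise only from new waves. Hence
$$\mathbf T\le Q_0+CL_0\mathbf e. \tag{21}$$
For the same reason, a fixed wave $w$ meets any other wave at most once in the sense counted by $\chi$. Thus
$$\sum_{\text{path of }w}\chi(w)\le L_0+\mathbf e, \tag{22}$$
where the sum runs over the nodes, up to step $N$, at which $w$ survives.

**Speeds.** Sum (18) along the life of $w$ up to step $N$. The potential telescopes, and $0\le\Phi_i\le K\omega$. Writing $\operatorname{Var}_N$ for the variation up to step $N$, we get
$$\operatorname{Var}_N\sigma(w)\le K\omega+C\sum_{\text{path of }w}\big(\chi(w)+c+E\big). \tag{23}$$
Now integrate over $w$. The survivors at any node have measure at most $\omega$, so
$$\mathbf D\le K\omega(L_0+\mathbf e)+C\mathbf T+C\omega(\mathbf c+\mathbf E)\le C(\omega L_0+\mathbf E). \tag{24}$$
The last step uses (19) and (20).

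**Closing the induction.** Substituting (20), (21) and (24) in (19) gives
$$\mathbf E\le Q_0+C\omega L_0+CL_0\mathbf E.$$
For small $\delta_0$, the last term can be absorbed. Hence
$$\mathbf E+\mathbf e+\mathbf D\le C(Q_0+\omega L_0)\le CL_0^2. \tag{25}$$
Then (20) gives $L_N\le2L_0$ and $\mathbf c\le L_0$. This closes the induction, and no constant depends on $N$.

**Proof of (2).** Bound the sums of $c$ and $E$ along a path by their sums over all nodes. Then (22), (23) and (25) give $\operatorname{Var}_N\sigma(w)\le CL_0$ for every $w$. Summing the two estimates of Lemma 6 gives the same bound for $u$ and $v$. Letting $N\to\infty$, we obtain
$$\operatorname{Var}\sigma(w)+\operatorname{Var}u(w)+\operatorname{Var}v(w)\le CV\qquad\text{for every }w\in\mathcal W. \tag{26}$$

**Proof of (3).** It remains to estimate $\omega$. Let $Z_k^{i,m}=\sum_{l\le m}s_k^{i,l}$. At time zero,
$$u^{0,m}-u^{0,m-1}=\sum_ks_k^{0,m}\big(r_k(0)+O(\|u_0\|_\infty)\big).$$
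Summing in $m$ gives $|Z_k^{0,m}|\le C\|u_0\|_\infty$.

The sum of $s_k'+s_k''$ over the nodes $(i,l)$ with $l\le m$ equals $Z_k^{i-1,m-1}$ plus the slow part of $s_k^{i-1,m}$. It therefore lies between $Z_k^{i-1,m-1}$ and $Z_k^{i-1,m}$. Hence
$$\sup_m|Z_k^{i,m}|\le\sup_m|Z_k^{i-1,m}|+\sum_me(i,m).$$
Since $s_k^{i,m}=Z_k^{i,m}-Z_k^{i,m-1}$, we deduce from (25) that
$$\omega\le C(\|u_0\|_\infty+\mathbf e)\le C(\|u_0\|_\infty+Q_0+\omega L_0).$$
So $\omega\le C(\|u_0\|_\infty+Q_0)$, and (25) becomes $\mathbf e+\mathbf D\le C\Theta$, uniformly in $N$.

This proves $|\mathcal W_k|\le V_k+C\Theta$ and the first bound in (3). The second bound follows by integrating (2) over $\mathcal W_k$. ∎

## 7. Proof of Theorem 2

For a scalar law, $R=\kappa$ and $\Lambda=f'(u)$. The objects of §3 are explicit:
$$\phi(\tau,\xi)=\xi\tau-\int_0^\tau f'(\bar u+\kappa t)\,dt,\qquad\rho(a,b)=\int_0^1f'\big(\bar u+\kappa(a+t(b-a))\big)\,dt.$$
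Relations (7)–(9) hold without any smallness assumption, and we may take $K=M/2$. In the proof of Lemma 4 we have exactly $\hat v-v=g$. So Lemma 4 and parts 1–4 of Lemma 5 hold for fans of any length.

At every node $e=0$, and every survivor keeps its state $u$. Part 5 of Lemma 5 is therefore not needed, and (13) and (17) give
$$|\sigma_i(w)-\sigma_{i-1}(w)|\le\Phi_i(w)-\Phi_{i-1}(w)+Mc.$$
If $w$ is alive at step $N$, then summing and using (20) yields
$$\operatorname{Var}_N\sigma(w)\le\Phi_N(w)+M\mathbf c\le\tfrac M2(L_N+2\mathbf c)\le\tfrac M2L_0\le\tfrac M2\mathrm{TV}(u_0).$$

For optimality, take $f'(u)=\frac12+Mu$ and a decreasing datum with two jumps, of sizes $\eta$ and $V-\eta$, with $V$ small. Place the jumps at adjacent nodes and choose $\vartheta_1$ strictly between the two shock speeds. The shocks merge at the first step. Every wave of the shock of size $\eta$ changes speed by $M(V-\eta)/2$. Now let $\eta\to0$. ∎

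## 8. Proof of Theorem 3

Let $u^\varepsilon=u^{i,m}$ on $[i\varepsilon,(i+1)\varepsilon)\times[m\varepsilon,(m+1)\varepsilon)$. At each time this differs from the usual Glimm approximation by $O(\varepsilon V)$ in $L^1$.

Let $[t^-,t^+)$ be the life of a wave $w$. For $t\in[i\varepsilon,(i+1)\varepsilon)$ in this interval, let $X(t,w)$ be the position of its node at step $i$, and set
$$\sigma(t,w)=\sigma_i(w),\qquad r(t,w)=R(\gamma_i(w)).$$
Extend $\sigma$ and $r$ to $[0,\infty)$ by their first and last values. By (26), $\mathrm{TV}(\sigma(\cdot,w))+\mathrm{TV}(r(\cdot,w))\le CV$.

Across a fan, the jump of $u$ is $\int R\,d\tau$. The jump of $f(u)$ is $\int\sigma R\,d\tau$, because the Riemann solution is a self-similar weak solution. Therefore
$$\big\langle(\partial_xf(u^\varepsilon),\partial_xu^\varepsilon),\varphi\big\rangle=\int_{\mathcal W}\int_{t^-}^{t^+}\varphi(t,X(t,w))\,(\sigma r,\,r)(t,w)\,dt\,dw. \tag{27}$$

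**Replacing the grid paths.** Put
$$x(t,w)=X(t^-,w)+\int_{t^-}^t\sigma(t',w)\,dt'.$$
Fix $t_*>0$. Equidistribution provides $d(\varepsilon)\to0$ such that
$$\varepsilon\,\big|\#\{i\in I:\vartheta_i<\xi\}-\xi\,\#I\big|\le d(\varepsilon)$$
for all $\xi\in[0,1]$ and all integer intervals $I\subset[1,t_*/\varepsilon]$.

Given $h>\varepsilon$, divide the life of $w$ before $t_*$ into at most $1+t_*/h$ blocks of time steps, each of duration at most $2h$. At step $i$, the path $X$ moves by $\varepsilon\mathbf 1_{\{\vartheta_i<\sigma_{i-1}(w)\}}$. Compare $\sigma$ with its minimum and maximum on a block. This shows that the increments of $X$ and $x$ over the block differ by at most $2h\operatorname{osc}\sigma+d(\varepsilon)$.

Hence, during the life of $w$ and for $t\le t_*$,
$$|X(t,w)-x(t,w)|\le ChV+(1+t_*/h)\,d(\varepsilon)+\varepsilon.$$
Letting $\varepsilon\to0$ and then $h\to0$, we see that $X-x\to0$ uniformly in $w$ and $t\le t_*$. Since $|\mathcal W|\le CV$, we may replace $X$ by $x$ in (27), with an error $o(1)$.

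**Passing to the limit.** Consider the space of tuples $(t^-,t^+,x(0),\sigma,r)$ with
$$0\le t^-\le t^+\le\infty,\qquad0\le\sigma\le1,\qquad|r|\le C,\qquad\mathrm{TV}(\sigma)+\mathrm{TV}(r)\le CV.$$
Give $(\sigma,r)$ the $L^1_{\rm loc}$ topology, and set $x(t)=x(0)+\int_0^t\sigma$. By Helly's theorem, this space is the product of $\mathbb R$ and a compact metrizable space.

The images of $dw$ in this space have mass at most $CV$. Along a subsequence they converge vaguely to a measure $\mu$ with the same bound. The function
$$\int_{t^-}^{t^+}\varphi(t,x(t))\,(\sigma r,r)(t)\,dt$$
is continuous and compactly supported on this space. So (27) passes to the limit. Since $\dot x=\sigma$ and $\partial_tu=-\partial_xf(u)$, the theorem follows. ∎
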